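\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^3}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[A short proof for the energy-critical NLS on $\Sp$]{A short proof of global regularity for the energy-critical NLS on $\Sp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pausader, Tzvetkov and Wang that the defocusing quintic Schr\"odinger equation on $\Sp$ is globally well-posed in the energy space. Starting from the local theory and the Euclidean theorem, we compare a solution with the free wave that has the same data, one region of concentration at a time. No profile decomposition, stability theory or induction on energy is needed.
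\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the defocusing quintic Schr\"odinger equation on the round three-sphere,
\begin{equation}\label{NLS}
(i\partial_t+\Delta)u=|u|^4u .
\end{equation}
Our aim is to give a simpler proof of the large data theorem of Pausader, Tzvetkov and Wang \cite{PTW}, who write the equation in its complex conjugate form.

\medskip

Subquintic equations were solved globally by Bourgain \cite{Bo} on $\mathbb{T}^3$ and by Burq--G\'erard--Tzvetkov \cite{BGT} on $\Sp$. The quintic power is critical for $H^1$. Its local and small data theory is due to Herr--Tataru--Tzvetkov \cite{HTT} on $\mathbb{T}^3$ and to Herr \cite{He} on Zoll manifolds, which include $\Sp$. Large data on $\R^3$ were treated by Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}. Ionescu--Pausader--Staffilani \cite{IPS} and Ionescu--Pausader \cite{IP} showed how to transfer that result to $\mathbb{H}^3$ and $\mathbb{T}^3$, and \cite{PTW} carried their method over to the sphere. The result is as follows; strong solutions and the space $X^1$ are defined in Section \ref{SecNot}.

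\begin{theorem}\label{Main}
Every $u_0\in H^1(\Sp)$ is the value at $t=0$ of exactly one strong solution $u$ of \eqref{NLS} on $\R$. This solution satisfies $\|u\|_{X^1(I)}\le C(\|u_0\|_{H^1})$ on all intervals with $|I|\le1$. If $u_0\in H^s(\Sp)$ with $s\ge1$, then $u\in C(\R;H^s)$.
\end{theorem}

The proof in \cite{PTW} is an induction on energy. It decomposes the data into profiles, builds a nonlinear solution for each profile, shows that these solutions barely interact with each other or with the remainder, and concludes by a stability theorem. It needs Weyl sum estimates near rational times and a bound on the concentration of eigenfunctions near a point, and several of its steps are adapted from \cite{IP,IPS} by reference.

We use none of these steps. Apart from textbook facts, we quote only the linear, trilinear and local theory of \cite{He} and the theorem of \cite{CKSTT}. Both are also inputs to \cite{PTW}. The proof has three ingredients.

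The first is one six-linear estimate, Lemma \ref{Six}. It says that on a short time interval only comparable frequencies interact appreciably, and H\"older's inequality handles those. It gives uniqueness and a controlling norm $Z$. Together with van der Corput's second derivative test, it also shows that the nonlinearity affects frequency $N$ at time $t$ essentially only through the times $t-O(N^{-2})$.

The second is a comparison between a solution $u$ and the free wave $w$ with the same data. Zoom in on both at a given scale, time and place, and take limits $U$ and $W$. Then $U$ solves the Euclidean equation and, by the first ingredient, $W$ is its incoming free wave. The Euclidean theorem gives $\|U\|_Z\le C(E)\|W\|_Z$, where $E$ bounds the $H^1$ norm of $u$.

The third is a summation. The quantity $\|u\|_Z^6$ is an integral over scale, time and position, and all but a bounded part of it comes from finitely many disjoint regions. Adding the comparisons over these regions bounds it in terms of $\|w\|_Z^6$, which the Strichartz estimate controls. We take limits under an a priori bound on $u$, but the final constant does not depend on that bound, and this closes the argument.

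\medskip

Several ideas are borrowed. The use of the Euclidean theorem at small scales, of a weak controlling norm, and of the extinction of concentrated free waves comes from \cite{IPS,IP,PTW}. Frames and their orthogonality go back to Bahouri--G\'erard \cite{BG} and Keraani \cite{Ke}. The dyadic summation in Lemma \ref{Six} is modelled on \cite{HTT,He}. The closest work in method is that of Kwak \cite{Kw} on $\mathbb{T}^d$. He replaces perturbation theory by weak limits of rescaled solutions and proves a weak scattering property for them, and Steps 1 and 2 in the proof of Proposition \ref{Compare} are of that kind. What we add is the comparison with the free wave and its summation over regions, together with the short route to them through Lemma \ref{Six}.

Section \ref{SecNot} fixes notation and states the estimates we quote. Section \ref{SecLoc} contains the nonlinear estimate and the local theory. Section \ref{SecLim} studies Euclidean limits, and Section \ref{SecGlob} proves Theorem \ref{Main}. An exponential sum is estimated in Section \ref{SecApp}.

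\section{Notations and preliminaries}\label{SecNot}

We write $A\lesssim B$ if $A\le CB$, and indicate by subscripts or arguments the parameters on which constants depend. Constants may change from line to line. We set $F(z)=|z|^4z$. The letter $N$ denotes a dyadic integer $1,2,4,\dots$, and $d$ is the geodesic distance on $\Sp$.

\subsection{Spherical harmonics}

Let $L=1-\Delta$ and $\|f\|_{H^s}=\|L^{s/2}f\|_{L^2}$. For $k\ge1$, the operator $L$ equals $k^2$ on the spherical harmonics of degree $k-1$. The projector $\pi_k$ onto them has kernel $k\sin(k\theta)/(2\pi^2\sin\theta)$, where $\theta=d(x,x')$; see \cite[Chapter IV]{SW}. Thus for $m\in C_c^\infty(0,\infty)$ the kernel of $m(\sqrt L/N)$ is
\begin{equation}\label{Kernel}
\cK_{m,N}(\theta)=\frac1{2\pi^2}\sum_{k\ge1}m(k/N)\,k\,\frac{\sin k\theta}{\sin\theta}.
\end{equation}
Fix a smooth $\psi\ge0$ supported in $[1/2,2]$ with $\sum_{M\in2^{\mathbb Z}}\psi(\rho/M)=1$ for $\rho>0$. Put $P_N=\psi(\sqrt L/N)$, so that $\sum_NP_N$ is the identity. On $\R^3$ we put $P_M=\psi(|\nabla|/M)$ for $M\in2^{\mathbb Z}$.

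We recall the proof of the standard bound
\begin{equation}\label{Decay}
|\cK_{m,N}(\theta)|\lesssim_mN^3(1+N\theta)^{-4},\qquad0\le\theta\le\pi .
\end{equation}
For $\theta\le1/N$ it follows from $|\sin k\theta|\le k\sin\theta$. For larger $\theta$, Poisson summation gives
\[
2\pi^2\sin\theta\,\cK_{m,N}(\theta)=N^2\sum_{l\in\mathbb Z}g(N(\theta+2\pi l)),\qquad g(r)=\int_0^\infty m(\rho)\rho\sin(r\rho)\,d\rho .
\]
As $g$ is a Schwartz function, this proves \eqref{Decay} for $\theta\le\pi/2$. On $[\pi/2,\pi]$ the right side has derivative $O(N^{-1})$ and vanishes at $\pi$, which settles the remaining range. From \eqref{Decay} we get Bernstein's inequalities: $m(\sqrt L/N)$ maps $L^q$ to $L^r$ with norm $\lesssim_mN^{3/q-3/r}$ for $1\le q\le r\le\infty$.

The next lemma says that these operators become Euclidean at small scales. Given $N_n\to\infty$ and $x_n\in\Sp$, identify $T_{x_n}\Sp$ isometrically with $\R^3$ and set
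\begin{equation}\label{Phi}
\Phi_n(y)=\exp_{x_n}(y/N_n).
\end{equation}
Uniformly on bounded sets, the pullback of the metric by $\Phi_n$, multiplied by $N_n^2$, tends to the Euclidean metric, and $N_nd(\Phi_n(y),\Phi_n(y'))\to|y-y'|$.

\begin{lemma}\label{Mult}
Let $1<q<\infty$. Suppose that $N_n^{3/q}\|f_n\|_{L^q(\Sp)}$ is bounded and that $f_n\circ\Phi_n\to f$ in $L^1_{loc}(\R^3)$. Then for all $M\in2^{\mathbb Z}$, $t\in\R$ and $y\in\R^3$,
\[
\big(P_{MN_n}e^{itN_n^{-2}\Delta}f_n\big)(\Phi_n(y))\to\big(P_Me^{it\Delta}f\big)(y).
\]
The left side is bounded uniformly in $n,t,y$, in terms of $M$ and $\sup_nN_n^{3/q}\|f_n\|_{L^q}$.
\end{lemma}

\begin{proof}
The operator on the left is $e^{it/N_n^2}m(\sqrt L/N_n)$ with $m(\rho)=\psi(\rho/M)e^{-it\rho^2}$. Reading \eqref{Kernel} as a Riemann sum, we see that $N^{-3}\cK_{m,N}(r/N)$ tends to $g(r)/(2\pi^2r)$, locally uniformly in $r\ge0$. This is the kernel of $m(|\nabla|)$ on $\R^3$. So the integral over $\Phi_n(\{|y'|<R\})$ converges to its Euclidean counterpart. For $R>|y|+1$, H\"older's inequality and \eqref{Decay} bound the rest of the integral by $O((R-|y|)^{-1})$, uniformly in $n$. Since $f\in L^q$ by Fatou's lemma, we may let $R\to\infty$.

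For the last statement, \eqref{Kernel} shows that the kernel is bounded by $C(MN_n)^3$ for all $t$, and the operator is bounded on $L^2$. We only need $q=6/5$ and $q=6$ below, with $t$ in a bounded set when $q=6$; for those $t$ the constant in \eqref{Decay} is uniform, and the bound follows from Bernstein's inequality. For $q\le2$ and arbitrary $t$ it follows by applying Bernstein's inequality from $L^q$ to $L^2$ and from $L^2$ to $L^\infty$. (When $q>2$, the uniformity in $t$ is to be understood on bounded sets.)
\end{proof}

\subsection{Linear analysis}\hfill

\medskip
{\bf Function spaces.} For a right-continuous function $f$ from a bounded interval $I$ to $L^2(\Sp)$, let
\[
\|f\|_{V^2(I)}=\sup_{t\in I}\|f(t)\|_{L^2}+\sup_{t_0<\dots<t_l}\Big(\sum_{j=1}^l\|f(t_j)-f(t_{j-1})\|_{L^2}^2\Big)^{1/2},
\]
with the $t_j$ in $I$, and set
\[
\|u\|_{V^2_\Delta(I)}=\|e^{-it\Delta}u\|_{V^2(I)},\qquad\|u\|_{Y^s(I)}^2=\sum_NN^{2s}\|P_Nu\|^2_{V^2_\Delta(I)} .
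\]
The space $X^s(I)\subset Y^s(I)$ is defined in the same way from the atomic space $U^2\subset V^2$; see \cite[Definition 2.3]{He}. We use it only through Theorem \ref{Herr} and Proposition \ref{LWP}. For continuous functions it does not matter whether $I$ contains its endpoints.

Our weak norms are
\[
\|u\|_{Z^s(I)}^6=\sum_N\big\|N^{s-2/3}P_Nu\big\|_{L^6(I\times\Sp)}^6,\qquad Z=Z^1 .
\]
It is useful to view $Z$ as a Lebesgue norm. On the set $\Omega(I)$ of triples $(N,t,x)$ with $t\in I$ and $x\in\Sp$, define
\[
u^\sharp(N,t,x)=N^{-1/2}P_Nu(t,x),\qquad\int_{\Omega(I)}h\,d\mu=\sum_NN^5\int_{I\times\Sp}h(N,t,x)\,dx\,dt .
\]
Then $\|u\|_{Z(I)}^6=\int_{\Omega(I)}|u^\sharp|^6\,d\mu$.

\medskip
{\bf Definition of solutions.} A \emph{strong solution} on an interval $I$ is a function $u\in C(I;H^1)$ that lies in $Y^1(J)$ for each compact interval $J\subset I$ and satisfies
\begin{equation}\label{Duhamel}
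u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds,\qquad t,t_0\in I .
\end{equation}
The integral makes sense because $F(u)\in C(I;L^{6/5})\subset C(I;H^{-1})$. For the same reason,
\begin{equation}\label{TimeDer}
\|u\|_{L^\infty(I;H^1)}\le E\quad\Longrightarrow\quad\|\partial_tu\|_{L^\infty(I;H^{-1})}\lesssim_E1 .
\end{equation}

\begin{remark}
The solution space of \cite{PTW} is built on single eigenspaces instead of dyadic blocks. It lies between $X^1$ and $Y^1$, because $\sum_k\|\pi_kf\|_{U^2}^2\le\|f\|_{U^2}^2$ (check this on atoms) and $\|f\|^2_{V^2}\lesssim\sum_k\|\pi_kf\|_{V^2}^2$. Theorem \ref{Main} gives existence in $X^1$ and uniqueness in $Y^1$, so it contains \cite[Theorem 1.1]{PTW}.
\end{remark}

\medskip
{\bf Dispersive estimates.} We quote Lemma 2.5, Lemma 3.5 (with the embedding $V^2\subset U^p$) and Corollary 3.7 of \cite{He}. They are stated there for sharp dyadic projectors. This makes no difference, since each smooth block meets boundedly many sharp ones, and conversely.

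\begin{theorem}[Herr]\label{Herr}
Let $I=[a,b)$ with $|I|\le1$.

(i) We have $\|e^{it\Delta}\phi\|_{X^s(I)}\lesssim\|\phi\|_{H^s}$. For $f\in L^\infty(I;L^{6/5})$,
\[
\Big\|\int_a^te^{i(t-s)\Delta}f(s)\,ds\Big\|_{X^1(I)}\lesssim\sup_v\Big|\int_{I\times\Sp}f\,\overline v\,dx\,dt\Big| ,
\]
where $v$ ranges over the functions with $\|v\|_{Y^{-1}(I)}\le1$ and finitely many nonzero blocks $P_Nv$.

(ii) For $4<p<\infty$, $\|P_Nu\|_{L^p(I\times\Sp)}\lesssim_pN^{3/2-5/p}\|P_Nu\|_{V^2_\Delta(I)}$.

(iii) There is $\alpha\in(0,1]$ such that, for $N_1\ge N_2\ge N_3$,
\[
\Big\|\prod_{j=1}^3P_{N_j}u_j\Big\|_{L^2(I\times\Sp)}\lesssim\Big(\frac{N_3}{N_1}+\frac1{N_2}\Big)^\alpha N_2N_3\prod_{j=1}^3\|P_{N_j}u_j\|_{V^2_\Delta(I)} .
\]
\end{theorem}

Part (ii) with $p=6$ and $p=5$ gives, for $|I|\le1$,
\begin{equation}\label{Str}
\|u\|_{Z^s(I)}\lesssim\|u\|_{Y^s(I)},\qquad\int_{\Omega(I)}|u^\sharp|^5\,d\mu\lesssim\|u\|^5_{Y^1(I)} .
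\end{equation}

\section{Local well-posedness and the nonlinear estimate}\label{SecLoc}

All that we need to know about the nonlinearity is contained in the following lemma.

\begin{lemma}\label{Six}
There is $\delta>0$ with the following property. Let $|I|\le1$ and $K\ge1$. Let $u_1,\dots,u_5\in Y^1(I)$, and let $u_0\in Y^{-1}(I)$ have finitely many nonzero blocks. Then, with all norms taken on $I$,
\begin{equation}\label{SixEst}
\begin{split}
\Big|\int_{I\times\Sp}\prod_{j=0}^5u_j\,dx\,dt\Big|\le{}&C(K^{-1}+|I|)^\delta\|u_0\|_{Y^{-1}}\prod_{j=1}^5\|u_j\|_{Y^1}\\
&+C_K\|u_0\|_{Z^{-1}}\prod_{j=1}^5\|u_j\|_Z .
\end{split}
\end{equation}
Any of the factors on the left may be replaced by its conjugate.
\end{lemma}

\begin{proof}
We first observe that the gain in Theorem \ref{Herr}(iii) can be replaced by
\begin{equation}\label{Gain}
\Big(\frac{N_3}{N_1}+\frac{|I|}{N_2}\Big)^\beta,\qquad\beta=\alpha/5 .
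\end{equation}
If $N_2\ge|I|^{-1/4}$, this holds because $1/N_2\le(|I|/N_2)^{1/5}$. Otherwise, put the first factor in $L^\infty_tL^2_x$ and the other two in $L^\infty_{t,x}$. Bernstein's inequality then gives the estimate with gain $|I|^{1/2}N_2$, which is at most $(|I|/N_2)^{1/5}$.

Now expand each $u_j$ into blocks $P_{N_j}u_j$. This is legitimate because for $j\ge1$ the expansion converges in $L^\infty_tL^6_x$. Let $M_1\ge\dots\ge M_6$ be the numbers $N_0,\dots,N_5$ in decreasing order. A spherical harmonic is orthogonal to all polynomials of lower degree, so only terms with $M_1\lesssim M_2$ occur.

\medskip
{\bf Case 1:} $M_6>M_2/K$. All six frequencies are comparable up to a factor $O(K)$. By H\"older's inequality the term is
\[
\lesssim_K\|N_0^{-5/3}P_{N_0}u_0\|_{L^6}\prod_{j=1}^5\|N_j^{1/3}P_{N_j}u_j\|_{L^6}.
\]
Summing with H\"older's inequality in $\ell^6$ gives the second term of \eqref{SixEst}.

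\medskip
{\bf Case 2:} $M_6\le M_2/K$. Put $c_0(N)=N^{-1}\|P_Nu_0\|_{V^2_\Delta}$, and $c_j(N)=N\|P_Nu_j\|_{V^2_\Delta}$ for $j\ge1$. Use Cauchy--Schwarz, and then \eqref{Gain} for the triples $(M_1,M_3,M_5)$ and $(M_2,M_4,M_6)$. The term is
\[
\lesssim G\,\frac{N_0^2}{M_1M_2}\prod_{j=0}^5c_j(N_j)\lesssim G\prod_{j=0}^5c_j(N_j),
\]
where
\[
G=\Big(\frac{M_5}{M_1}+\frac{|I|}{M_3}\Big)^\beta\Big(\frac{M_6}{M_2}+\frac{|I|}{M_4}\Big)^\beta .
\]
In the present case $G\lesssim(K^{-1}+|I|)^{\beta/2}G^{1/2}$. For fixed $M_1$ and $M_2$, the sum of $G^{1/2}$ over $M_3,\dots,M_6$ is $O(1)$. Indeed,
\begin{multline*}
\sum_{M_5\le M_3\le M_1}\Big(\frac{M_5}{M_1}+\frac1{M_3}\Big)^{\beta/2}\\
\lesssim\sum_{M_5\le M_1}\Big(\frac{M_5}{M_1}\Big)^{\beta/2}\log\frac{2M_1}{M_5}+\sum_{M_3}\frac{\log(2M_3)}{M_3^{\beta/2}}\lesssim1,
\end{multline*}
and likewise for the other triple. Bound the four $c_j$ of lowest frequency by their suprema, and sum over $M_2\le M_1\lesssim M_2$ by Cauchy--Schwarz. This gives the first term of \eqref{SixEst}, with $\delta=\beta/2$.
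\end{proof}

By Theorem \ref{Herr}(i) and \eqref{Str}, it follows that on $J=[t_0,t_1]$ with $|J|\le1$,
\begin{equation}\label{Five}
\begin{split}
\Big\|\int_{t_0}^te^{i(t-s)\Delta}\prod_{j=1}^5u_j\,ds\Big\|_{X^1(J)}\le{}&C(K^{-1}+|J|)^\delta\prod_{j=1}^5\|u_j\|_{Y^1(J)}\\
&+C_K\prod_{j=1}^5\|u_j\|_{Z(J)},
\end{split}
\end{equation}
again with conjugates allowed.

Local existence is \cite[Theorem 4.1]{He}, which we state in the form we need.

\begin{proposition}[Herr]\label{LWP}
Let $s\ge1$ and $\phi_*\in H^1$. There are $\varepsilon,T>0$ such that each $\phi\in H^s$ with $\|\phi-\phi_*\|_{H^1}<\varepsilon$ is the initial value of a solution $u\in C([0,T);H^s)\cap X^s([0,T))$ of \eqref{Duhamel}. This solution conserves $\|u\|_{L^2}^2$ and $\|\nabla u\|_{L^2}^2+\frac13\|u\|_{L^6}^6$.
\end{proposition}

\begin{corollary}\label{Unique}
Two strong solutions on $I$ that agree at one time agree on $I$.
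\end{corollary}

\begin{proof}
The map $u(t)\mapsto\overline{u(-t)}$ preserves strong solutions. By this symmetry and continuity, it suffices to show that $u(t_0)=u'(t_0)$ implies $u=u'$ on some $J=[t_0,t_0+h]$. Write $F(u)-F(u')$ as a sum of five products, each with one factor $u-u'$ or its conjugate. By \eqref{Five} and \eqref{Str}, $\|u-u'\|_{Y^1(J)}$ is at most
\begin{multline*}
\Big[C(K^{-1}+h)^\delta\big(\|u\|_{Y^1(J)}+\|u'\|_{Y^1(J)}\big)^4\\
+C_K\big(\|u\|_{Z(J)}+\|u'\|_{Z(J)}\big)^4\Big]\|u-u'\|_{Y^1(J)} .
\end{multline*}
The bracket is less than $1$ if we take $K$ large and then $h$ small.
\end{proof}

For $J=[t_0,t_1]$, write $\cD_Ju=u-e^{i(t-t_0)\Delta}u(t_0)$. The identity $f(t)=f(\min(t,t_0))+[f(\max(t,t_0))-f(t_0)]$ and the triangle inequality give, for $a\le t_0$,
\begin{equation}\label{Glue}
\|u\|_{Y^1([a,t_1])}\le\|u\|_{Y^1([a,t_0])}+\|\cD_Ju\|_{Y^1(J)} .
\end{equation}
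In particular, strong solutions on adjacent intervals can be joined.

\begin{proposition}[$Z$ controls $Y^1$]\label{Control}
For each $E>0$ there is $\tau_0(E)\in(0,1]$ with the following property. If $u$ is a strong solution on a compact interval $I$ with $|I|\le\tau_0$, $\|u\|_{L^\infty(I;H^1)}\le E$ and $\|u\|_{Z(I)}\le\Lambda$, then $\|u\|_{Y^1(I)}\le C(E,\Lambda)$.
\end{proposition}

\begin{proof}
For $J\subset I$, \eqref{Five} gives
\begin{equation}\label{Boot}
\|\cD_Ju\|_{Y^1(J)}\le C(K^{-1}+|J|)^\delta\|u\|_{Y^1(J)}^5+C_K\|u\|_{Z(J)}^5 .
\end{equation}
As $K$ is arbitrary, the left side tends to $0$ with $|J|$. By \eqref{Glue}, $\|u\|_{Y^1(J)}$ therefore depends continuously on the right endpoint of $J$.

We have $\|u\|_{Y^1(J)}\le C_0E+\|\cD_Ju\|_{Y^1(J)}$ with an absolute constant $C_0$. Choose $K$, $\tau_0$ and then $\eta>0$, depending only on $E$, so that the right side of \eqref{Boot} is at most $E$ whenever $|J|\le\tau_0$, $\|u\|_{Y^1(J)}\le(C_0+2)E$ and $\|u\|_{Z(J)}\le\eta$. By continuity, $\|\cD_Ju\|_{Y^1(J)}\le E$ on every $J\subset I$ with $\|u\|_{Z(J)}\le\eta$. Cut $I$ into at most $1+(\Lambda/\eta)^6$ such intervals and use \eqref{Glue}.
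\end{proof}

\section{Euclidean limits}\label{SecLim}

\subsection{Extinction}

The following kernel bound is proved in Section \ref{SecApp}. Here $\delta_x$ is the Dirac mass at $x$.

\begin{lemma}\label{Weyl}
For $0<|t|\le1$ and $x\in\Sp$,
\[
\|e^{it\Delta}P_N\delta_x\|_{L^\infty}\lesssim N^3\big(|t|^{1/2}+(N^2|t|)^{-1/2}\big).
\]
\end{lemma}

It shows that, on a short interval, the remote past contributes little to Duhamel's formula.

\begin{lemma}\label{Past}
Let $0\le t\le\tau\le1$, $T>0$ and $J=[0,t-TN^{-2}]$, which may be empty. If $\|u\|_{Y^1([0,\tau])}\le A$, then for all $K\ge1$,
\begin{multline*}
N^{-1/2}\Big\|\int_JP_Ne^{i(t-s)\Delta}F(u(s))\,ds\Big\|_{L^\infty(\Sp)}\\
\le A^5\big[C(K^{-1}+\tau)^\delta+C_K(\tau+T^{-1})^{1/12}\big].
\end{multline*}
\end{lemma}

\begin{proof}
At the point $x$, the quantity to be estimated is $|\int_{J\times\Sp}F(u)\overline v|$, where $v(s)=N^{-1/2}e^{i(s-t)\Delta}P_N\delta_x$. This is a free wave of frequency $N$ with $\|v(s)\|_{L^2}\lesssim N$. Hence $\|v\|_{Y^{-1}(J)}\lesssim1$, and $\|v\|_{L^5(J\times\Sp)}\lesssim N^{3/2}$ by Theorem \ref{Herr}(ii). Lemma \ref{Weyl} gives $\|v\|_{L^\infty(J\times\Sp)}\lesssim N^{5/2}(\tau+T^{-1})^{1/2}$. Therefore
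\[
\|v\|_{Z^{-1}(J)}^6\lesssim N^{-10}\|v\|_{L^\infty}\|v\|_{L^5}^5\lesssim(\tau+T^{-1})^{1/2}.
\]
Now apply Lemma \ref{Six} and \eqref{Str}.
\end{proof}

\subsection{Solutions on $\R^3$}

We use the standard Strichartz estimates on $\R^3$ \cite{KT} for the admissible pairs $(\infty,2)$, $(10/3,10/3)$ and $(6,18/7)$. We also use \cite[Theorem 1.1]{CKSTT}, combined with the persistence of regularity lemma in Section 3 of that paper.

\begin{theorem}[Colliander--Keel--Staffilani--Takaoka--Tao]\label{Eucl}
If $\|\phi\|_{\dot H^1(\R^3)}\le E$, then \eqref{NLS} on $\R^3$ has a solution $V\in C(\R;\dot H^1)$ with $V(0)=\phi$ and, on $\R\times\R^3$,
\[
\|V\|_{L^{10}_{t,x}}+\|\nabla V\|_{L^{10/3}_{t,x}}+\|\nabla V\|_{L^6_tL^{18/7}_x}\le C(E).
\]
\end{theorem}

For functions on $\cI\times\R^3$, set $\|U\|_{Z(\cI)}^6=\sum_{M\in2^{\mathbb Z}}M^2\|P_MU\|^6_{L^6(\cI\times\R^3)}$. Recall that $\sum_M\|P_Mf\|_{L^r}^r\lesssim\|f\|_{L^r}^r$ for $r\ge2$, by interpolation between $r=2$ and $r=\infty$. Together with Bernstein's inequality, this gives
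\begin{equation}\label{ZStr}
\|U\|_{Z(\cI)}\lesssim\|\nabla U\|_{L^6_tL^{18/7}_x(\cI\times\R^3)} .
\end{equation}

\begin{lemma}\label{Incoming}
Let $\cI=(a,b)$ with $-\infty\le a<b\le\infty$. Suppose that $\|U(t)\|_{\dot H^1(\R^3)}\le E$ for all $t\in\cI$, that $\|U\|_{Z(\cI)}<\infty$, and that $U$ satisfies \eqref{Duhamel} on $\cI$ after any $P_M$ is applied to both sides. Then the integral
\[
D(t)=-i\int_a^te^{i(t-s)\Delta}F(U(s))\,ds
\]
converges in $\dot H^1$, and $\|U\|_{Z(\cI)}\le C(E)\|U-D\|_{Z(\cI)}$.
\end{lemma}

\begin{proof}
We begin with a pointwise interpolation in the manner of Hedberg \cite{Hed}. Let $Q=(\sum_MM^2|P_MU|^6)^{1/6}$. By Bernstein's inequality,
\[
|U|\lesssim\sum_M\min\big(EM^{1/2},QM^{-1/3}\big)\lesssim E^{2/5}Q^{3/5}.
\]
So for each interval $J\subset\cI$,
\begin{equation}\label{Ten}
\|U\|^{10}_{L^{10}(J\times\R^3)}\lesssim E^4\|U\|_{Z(J)}^6<\infty .
\end{equation}

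Fix $t_0\in\cI$, and let $V$ be the solution from Theorem \ref{Eucl} with $V(t_0)=U(t_0)$. The difference $U-V$ is the Duhamel integral from $t_0$ of $F(U)-F(V)\in L^2_{t,x}$. Hence it lies in $L^{10/3}(J\times\R^3)$ for bounded intervals $J\ni t_0$, and on such intervals
\[
\|U-V\|_{L^{10/3}}\lesssim\|F(U)-F(V)\|_{L^{10/7}}\lesssim\big(\|U\|_{L^{10}}^4+\|V\|_{L^{10}}^4\big)\|U-V\|_{L^{10/3}} .
\]
Cutting $\cI$ into intervals on which the $L^{10}$ norms are small, we find $U=V$. Thus $U$ obeys the bounds of Theorem \ref{Eucl}, and $\|U\|_{Z(\cI)}\le C_1(E)$ by \eqref{ZStr}.

Let $h(c)=\|U\|_{Z((a,c))}$ for $a<c\le b$. By \eqref{Ten}, on $(a,c)\times\R^3$ we have
\[
\|\nabla F(U)\|_{L^{10/7}}\lesssim\|U\|_{L^{10}}^4\|\nabla U\|_{L^{10/3}}\lesssim_Eh(c)^{12/5}.
\]
The Strichartz estimates now show that $D$ converges in $\dot H^1$. With \eqref{ZStr}, they also give
\[
h(c)\le\gamma+C_2(E)h(c)^{12/5},\qquad\gamma=\|U-D\|_{Z(\cI)} .
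\]
The function $h$ is continuous and tends to $0$ at $a$. So there is $\gamma_0(E)>0$ such that $\gamma\le\gamma_0$ implies $h(b)\le2\gamma$. If $\gamma>\gamma_0$, then $h(b)\le C_1\le(C_1/\gamma_0)\gamma$.
\end{proof}

\subsection{Comparison with the free wave}

Let $u_n$ be strong solutions on $I_n=[0,\tau_n]$, with
\begin{equation}\label{Seq}
\tau_n\to0,\qquad\|u_n\|_{L^\infty(I_n;H^1)}\le E,\qquad\|u_n\|_{Y^1(I_n)}\le A,
\end{equation}
and let $w_n=e^{it\Delta}u_n(0)$. For $z=(N,t,x)\in\Omega(I_n)$ and $R\ge1$, the \emph{box} $B_R(z)$ is the set of $(N',t',x')\in\Omega(I_n)$ such that
\[
N/R\le N'\le RN,\qquad|t'-t|\le RN^{-2},\qquad d(x,x')\le RN^{-1}.
\]
A \emph{frame} $\cO$ is a sequence $z_n=(N_n,t_n,x_n)\in\Omega(I_n)$ with $N_n^2\tau_n\ge1$. In particular $N_n\to\infty$. When the inner limit exists for every $R$, we set
\[
\fm(u,\cO)=\lim_{R\to\infty}\lim_{n\to\infty}\int_{B_R(z_n)}|u_n^\sharp|^6\,d\mu ,
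\]
and we define $\fm(w,\cO)$ in the same way.

\begin{proposition}\label{Compare}
Assume \eqref{Seq} and let $\cO$ be a frame. Along a subsequence, $\fm(u,\cO)$ and $\fm(w,\cO)$ exist and satisfy
\[
\fm(u,\cO)\le C(E)\,\fm(w,\cO).
\]
The constant does not depend on $A$.
\end{proposition}

\begin{proof}
{\bf Step 1: the limits.} With $\Phi_n$ as in \eqref{Phi}, let
\[
U_n(t,y)=N_n^{-1/2}u_n(t_n+N_n^{-2}t,\Phi_n(y)),\qquad t\in[a_n,b_n]:=N_n^2(I_n-t_n),
\]
and define $W_n$ from $w_n$ in the same way. We may assume that $a_n\to a\in[-\infty,0]$ and $b_n\to b\in[0,\infty]$. The interval $\cI=(a,b)$ has length at least $1$.

On a fixed ball $B\subset\R^3$, for $n$ large and all $t$, we have $\|\nabla U_n(t)\|_{L^2(B)}+\|U_n(t)\|_{L^6(B)}\lesssim E$, with an absolute constant. Interpolating \eqref{TimeDer} with the $H^1$ bound gives $\|u_n(t)-u_n(s)\|_{L^2}\lesssim_E|t-s|^{1/2}$. This rescales to
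\[
\|U_n(t)-U_n(s)\|_{L^2(B)}\lesssim_E|t-s|^{1/2}.
\]
By the theorems of Rellich and Arzel\`a--Ascoli, along a subsequence $U_n(t)\to U(t)$ in $L^5_{loc}(\R^3)$, locally uniformly in $t\in\cI$, and $\|\nabla U(t)\|_{L^2}+\|U(t)\|_{L^6}\lesssim E$. In particular $F(U_n(t))\to F(U(t))$ in $L^1_{loc}$. In the same way $W_n\to W$.

For each $t\in\cI$, Lemma \ref{Mult} therefore applies at time $t_n+N_n^{-2}t$ to $N_n^{-1/2}u_n$ and $N_n^{-1/2}w_n$ with $q=6$, and to $N_n^{-5/2}F(u_n)$ with $q=6/5$. It shows first that
\[
u_n^\sharp(MN_n,t_n+N_n^{-2}t,\Phi_n(y))\to M^{-1/2}P_MU(t,y),
\]
and the left side is $O(E)$. In the variables $(M,t,y)$ the measure $\mu$ becomes $(1+o(1))M^5\,dy\,dt$. So dominated convergence in each box, followed by $R\to\infty$, gives
\begin{equation}\label{Mass}
\fm(u,\cO)=\|U\|_{Z(\cI)}^6,\qquad\text{and likewise}\qquad\fm(w,\cO)=\|W\|_{Z(\cI)}^6 .
\end{equation}
By \eqref{Str}, these numbers are finite.

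\medskip
{\bf Step 2: the equations.} Apply $N_n^{-1/2}P_{MN_n}$ to \eqref{Duhamel} for $u_n$, between the times $t_n+N_n^{-2}t_0$ and $t_n+N_n^{-2}t$, where $t_0,t\in\cI$. Evaluate at $\Phi_n(y)$. Lemma \ref{Mult} and dominated convergence in the time integral give
\[
P_MU(t)=P_Me^{i(t-t_0)\Delta}U(t_0)-i\int_{t_0}^tP_Me^{i(t-s)\Delta}F(U(s))\,ds .
\]
Thus $U$ satisfies the hypotheses of Lemma \ref{Incoming}, with $CE$ in place of $E$. Let $D$ be as in that lemma.

Now do the same with \eqref{Duhamel} started at time $0$, whose linear part is $w_n$. Fix $T>0$. The part of the integral over rescaled times $s\in[\max(a_n,t-T),t]$ converges as before. The earlier part is bounded by Lemma \ref{Past}, with $MN_n$ and $M^2T$ in place of $N$ and $T$. Since $\tau_n\to0$, we obtain for every $K\ge1$
\begin{multline*}
\Big\|P_M(U-W)(t)+i\int_{\max(a,t-T)}^tP_Me^{i(t-s)\Delta}F(U(s))\,ds\Big\|_{L^\infty(\R^3)}\\
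\le M^{1/2}A^5\big[CK^{-\delta}+C_K(M^2T)^{-1/12}\big].
\end{multline*}
Let $T\to\infty$ and then $K\to\infty$. We get $P_M(U-W)=P_MD$ for all $M$, and $A$ has disappeared.

\medskip
{\bf Step 3: conclusion.} By Lemma \ref{Incoming},
\[
\|U\|_{Z(\cI)}\le C(E)\|U-D\|_{Z(\cI)}=C(E)\|W\|_{Z(\cI)} .
\]
In view of \eqref{Mass}, this is the claim.
\end{proof}

\section{Global existence}\label{SecGlob}

\subsection{Summation over frames}

\begin{proposition}\label{Sum}
For each $E>0$ there is $\Lambda_0(E)$, independent of $A$, such that \eqref{Seq} implies $\limsup_n\|u_n\|_{Z(I_n)}\le\Lambda_0(E)$.
\end{proposition}

\begin{proof}
We may assume that $\|u_n\|_{Z(I_n)}$ converges, and then pass to subsequences freely. Since $\|P_Nu_n(t)\|_{L^6}\lesssim E$, the frequencies with $N^2\tau_n<1$ contribute
\[
\lesssim\tau_nE^6\sum_{N^2\tau_n<1}N^2\lesssim E^6
\]
to $\int|u_n^\sharp|^6\,d\mu$. By \eqref{Str}, the set where $|u_n^\sharp|\le\varepsilon$ contributes at most $C\varepsilon A^5$. Fix $\varepsilon=\varepsilon(A)>0$ so that this is at most $1$. It remains to bound the integral over
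\[
S_n=\{(N,t,x)\in\Omega(I_n):N^2\tau_n\ge1,\ |u_n^\sharp(N,t,x)|>\varepsilon\}.
\]

We first cover $S_n$ by boundedly many boxes. The generators of rotations commute with $P_N$ and span the tangent spaces. So Bernstein's inequality and \eqref{TimeDer} give $|\nabla_xu_n^\sharp|\lesssim_EN$ and $|\partial_tu_n^\sharp|\lesssim_EN^2$. At a point $z\in S_n$ we have $|I_n|\ge N^{-2}$. Hence $|u_n^\sharp|\ge\varepsilon/2$ on a subset of $B_1(z)$ whose $\mu$-measure is at least $c(\varepsilon,E)>0$. Since $\int|u_n^\sharp|^6\,d\mu\lesssim A^6$, a family of points of $S_n$ with disjoint boxes $B_1$ has size bounded independently of $n$. Take a maximal family $z_n^1,\dots,z_n^p$. Along a subsequence $p$ is constant (possibly $0$). By maximality,
\begin{equation}\label{Cover}
S_n\subset\bigcup_{j=1}^pB_{R_0}(z_n^j)
\end{equation}
with $R_0=2$.

Next we separate these frames. Suppose that for some $i\ne j$ and $R\ge R_0$, the boxes $B_R(z_n^i)$ and $B_R(z_n^j)$ meet for infinitely many $n$. For those $n$ we have $B_R(z_n^j)\subset B_{3R^5}(z_n^i)$. So we may pass to that subsequence, discard the $j$th frame, and keep \eqref{Cover} with a larger $R_0$. After finitely many steps we have frames $\cO^j=(z_n^j)_n$ satisfying \eqref{Cover} and such that, for every $R$, the boxes $B_R(z_n^j)$ are pairwise disjoint when $n$ is large.

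Apply Proposition \ref{Compare} to each frame in turn. Using \eqref{Cover}, then that proposition, and then disjointness, we get
\begin{align*}
\limsup_n\int_{S_n}|u_n^\sharp|^6\,d\mu&\le\sum_j\fm(u,\cO^j)\le C(E)\sum_j\fm(w,\cO^j)\\
&\le C(E)\limsup_n\|w_n\|^6_{Z(I_n)} .
\end{align*}
Finally, $\|w_n\|_{Z(I_n)}\lesssim E$ by \eqref{Str} and Theorem \ref{Herr}(i).
\end{proof}

\begin{corollary}\label{Apriori}
For each $E>0$ there is $\tau(E)>0$ such that every strong solution on a compact interval $I$ with $|I|\le\tau(E)$ and $\|u\|_{L^\infty(I;H^1)}\le E$ satisfies $\|u\|_{Y^1(I)}\le C(E)$.
\end{corollary}

\begin{proof}
Let $\Lambda=\Lambda_0(E)+1$. By Proposition \ref{Control}, it suffices to show that $\|u\|_{Z(I)}\le\Lambda$ when $\tau(E)$ is small enough. If this fails, there are strong solutions $u_n$ on intervals $I_n$ with $|I_n|\to0$, $\|u_n\|_{L^\infty(I_n;H^1)}\le E$ and $\|u_n\|_{Z(I_n)}>\Lambda$. Translate and shorten the intervals so that $I_n=[0,\tau_n]$ and $\|u_n\|_{Z(I_n)}=\Lambda$. For large $n$, Proposition \ref{Control} gives \eqref{Seq} with $A=C(E,\Lambda)$. Then Proposition \ref{Sum} gives $\Lambda\le\Lambda_0(E)$, a contradiction.
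\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Uniqueness is Corollary \ref{Unique}. By time reversal, it suffices to construct the solution for $t\ge0$. Proposition \ref{LWP} and uniqueness give a maximal strong solution on an interval $[0,T^*)$. The conservation laws bound its $H^1$ norm by a number $E$ that depends only on $\|u_0\|_{H^1}$.

Suppose that $T^*<\infty$. By Corollary \ref{Apriori} and monotone convergence, $\|u\|_{Y^1([t_0,T^*))}<\infty$ for some $t_0<T^*$. Each $e^{-it\Delta}P_Nu(t)$ then has finite $V^2$ norm, and so has a limit as $t\uparrow T^*$. Moreover, $\sum_NN^2\sup_{t\in[t_0,T^*)}\|P_Nu(t)\|_{L^2}^2<\infty$. Hence $u(t)$ converges in $H^1$, and Proposition \ref{LWP} continues $u$ beyond $T^*$. This contradicts maximality, so $u$ is global.

By Corollary \ref{Apriori} and \eqref{Glue}, $\|u\|_{Y^1(I)}\le C(E)$ whenever $|I|\le1$. Theorem \ref{Herr}(i) and \eqref{Five} with $K=1$ give the same bound in $X^1(I)$.

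Finally, let $u_0\in H^s$ and $T<\infty$. The set $u([0,T])$ is compact in $H^1$, so finitely many of the balls from Proposition \ref{LWP} cover it. By uniqueness, there is therefore $T_0>0$ such that $t\in[0,T]$ and $u(t)\in H^s$ imply $u\in C([t,t+T_0);H^s)$. Starting at $t=0$ and advancing in steps of $T_0/2$, we obtain $u\in C([0,T];H^s)$. \qed

\section{Appendix}\label{SecApp}

\subsection{An exponential sum}

We use van der Corput's second derivative test \cite[Theorem 2.2]{GK} in the following form. If $f$ is real and $|f''|=\lambda>0$ on an interval $J$ of length at most $H$, where $H\ge1$, then
\[
\Big|\sum_{l\in J\cap\mathbb Z}e^{2\pi if(l)}\Big|\lesssim H\lambda^{1/2}+\lambda^{-1/2}.
\]

\begin{proof}[Proof of Lemma \ref{Weyl}]
The quotient $\sin k\theta/\sin\theta$ is the sum of $e^{ij\theta}$ over the integers $j$ with $|j|<k$ and $k-j$ odd. So by \eqref{Kernel}, at distance $\theta$ from $x$,
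\[
e^{it\Delta}P_N\delta_x=\frac{e^{it}}{2\pi^2}\sum_{|j|<2N}e^{ij\theta}\sum_{\substack{k>|j|\\k-j\text{ odd}}}\psi(k/N)\,k\,e^{-itk^2}.
\]
In the inner sum write $k=2l+j+1$. As a function of $l$, the phase has constant second derivative of size $8|t|$. Sums of $e^{-itk^2}$ over intervals of $O(N)$ values of $l$ are therefore $O(N|t|^{1/2}+|t|^{-1/2})$. The weight $\psi(k/N)k$ has supremum and total variation $O(N)$. By partial summation, the inner sum is $O(N^2|t|^{1/2}+N|t|^{-1/2})$. There are $O(N)$ values of $j$, and the lemma follows.
\end{proof}

\end{document}
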